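# The $\bar\partial$-equation in $L^p$ on pseudoconvex Reinhardt domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve $\bar\partial u=f$ with $L^p$ bounds, for every $1\le p\le\infty$, on every bounded pseudoconvex Reinhardt domain in $\mathbb C^2$. This includes the Hartogs triangles of all real exponents. In $\mathbb C^n$ we obtain the same conclusion for $1\le p\le3$, and for all finite $p$ if the logarithmic image is a polyhedron. For every $p>4$ we give a Reinhardt counterexample in a suitable dimension.

## 1. Results

We say that $\Omega\subset\mathbb C^n$ *has $L^p$ estimates with constant $C$* if there is a linear operator assigning to each $\bar\partial$-closed form $f=\sum f_j\,d\bar z_j$ with $L^p$ coefficients a function $u$ such that
$$\bar\partial u=f,\qquad \|u\|_{L^p(\Omega)}\le C\sum_j\|f_j\|_{L^p(\Omega)}.$$
The operator may depend on $p$.

**Previous results.** Hörmander [Hö] settled $p=2$ on all bounded pseudoconvex domains. Let $\mathbb H_\gamma=\{|z_1|^\gamma<|z_2|<1\}$.

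- Chen and McNeal [CM] obtained $L^p$ bounds on $\mathbb H_1$ under an extra condition on $f$.
- Zhang [Z] proved $L^p$ estimates on $\mathbb H_1$ for $4\le p<\infty$, and showed that no gain of integrability is possible.
- The best result I know is due to Khanh and Nguyen [KN]: $\mathbb H_\gamma$ has $L^p$ estimates for **rational** $\gamma$ and $1<p<\infty$.

These proofs use a finite covering by a product domain. In other directions, Polking [P] treated smooth convex domains in $\mathbb C^2$ for $1<p<\infty$, and endpoint estimates are known on some convex domains of infinite type [FLZ, HKR]. Pseudoconvexity alone does not give $L^p$ estimates for all $p$, even for smooth Hartogs domains in $\mathbb C^2$ [Be]; see also [FS].

**New results.** In Theorems A and B, $\Omega$ is a bounded pseudoconvex Reinhardt domain contained in $\{|z|<R\}$. No boundary regularity is assumed.

**Theorem A.** *If $\Omega\subset\mathbb C^2$, then $\Omega$ has $L^p$ estimates for every $1\le p\le\infty$. For $p<\infty$ the constant is at most $CpR$, with $C$ absolute.*

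**Theorem B.** *Let $\Omega\subset\mathbb C^n$, $n\ge2$.*

1. *$\Omega$ has $L^p$ estimates for $1\le p\le3$, with constant $C(n)R$.*
2. *If the logarithmic image of $\Omega$ is an intersection of $m$ half-spaces, then $\Omega$ has $L^p$ estimates for $1\le p<\infty$, with constant $C(n,m,p)R$.*

**Theorem C.** *Let $m\ge2$, and write $(\log|z_j|)_{j=1}^{2m}=(x',x'')\in\mathbb R^m\times\mathbb R^m$. On the bounded pseudoconvex Reinhardt domain*
$$\{z\in(\mathbb C^*)^{2m}:|x'|+|x''|<1\},$$
*for each $\frac{4m}{m-1}<p\le\infty$ there is a closed $(0,1)$-form in $L^p$ with no solution in $L^p$.*

For Hartogs triangles, Theorem A adds all irrational $\gamma$, the endpoint $p=1$, and constants independent of $\gamma$ for finite $p$. It also covers $p=\infty$; for rational $\gamma$ that case can already be deduced from the sup-norm estimate on the bidisc. Theorem B(2) covers all monomial polyhedra, with real exponents allowed. Theorem C shows that Theorem A is false in $\mathbb C^4$, and that the number 3 in Theorem B(1) cannot be replaced by any number greater than 4. I do not decide the range $3<p\le4$ in general, nor the range $p>3$ in $\mathbb C^3$.

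The method is to pass to a convex tube by the exponential map. There the Jacobian is absorbed by a real power of a monomial; [KN] uses integer powers on a finite cover. We then construct weighted kernels of Berndtsson–Andersson type [BA] that commute with imaginary translations.

## 2. Reduction to tubes

Let $\omega\subset(1,\infty)^n$ be open and convex, and let $D=\omega+i\mathbb R^n$. Fix $\alpha\in\mathbb R^n$. Call $U$ *quasi-periodic* if $U(w+2\pi ik)=e^{2\pi i\alpha\cdot k}U(w)$ for $k\in\mathbb Z^n$. Norms of such functions are taken over $\omega+i[0,2\pi]^n$. With $x=\operatorname{Re}w$, put
$$N_p(g)=\sum_j\|e^{x_j}g_j\|_p .$$

**Proposition 1.** *Let $\omega$ be bounded. Let $U$ be smooth and quasi-periodic on the tube over a neighbourhood of $\bar\omega$, and let $g=\bar\partial U$. There is a quasi-periodic holomorphic function $PU$ on $D$, linear in $U$, with*
$$\|U-PU\|_p\le CN_p(g)$$
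*in each of the following cases:*

- (a) *$1\le p\le3$, with $C=C(n)$;*
- (b) *$n=2$ and $p<\infty$, with $C=O(p)$;*
- (c) *$\omega$ is a polytope with at most $m$ facets and $p<\infty$, with $C=C(n,m,p)$;*
- (d) *$n=2$, $p=\infty$ and $\partial\omega$ is smooth, with $C$ depending only on a given disc contained in $\omega$.*

**Proof of Theorems A and B from Proposition 1.** Dilate so that $\Omega\subset\{|z|<1/e\}$. We use two standard facts about pseudoconvex Reinhardt domains [JP]:

- The set $\omega=\{x:(e^{-x_1},\dots,e^{-x_n})\in\Omega\}$ is convex.
- If $\Omega$ meets $\{z_j=0\}$, its nonempty slices in the variable $z_j$ are discs centred at $0$.

Since $\Omega$ is Stein, $\bar\partial u_0=f$ has a distributional solution. It lies in $L^p_{\rm loc}$, because $\Delta u_0=4\sum\partial f_j/\partial z_j$. Set
$$U(w)=e^{-(2/p)\sum w_j}\,u_0(e^{-w_1},\dots,e^{-w_n}).$$
This transformation is an $L^p$ isometry onto quasi-periodic functions, and $N_p(\bar\partial U)=\sum\|f_j\|_p$.

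Exhaust $\omega$ by bounded convex sets $\omega_l\Subset\omega$. In case (c) take polytopes with at most $m+n$ facets. In case (d) take smooth sets containing a fixed disc. Apply Proposition 1 on $\omega_l$ to mollifications $U_l\to U$.

The holomorphic functions $P_lU_l$ are bounded in $L^1_{\rm loc}$. By Montel's theorem they converge along a fixed free ultrafilter. Transforming back, we obtain $h$ holomorphic on $\Omega\setminus\{z_1\cdots z_n=0\}$ such that $u^*=u_0-h$ satisfies the required bound. The function $u^*$ is linear in $u_0$ and vanishes when $f=0$. Hence it is a linear function of $f$.

It remains to remove the poles of $h$. Let $\mathcal J$ be the set of $j$ for which $\Omega$ meets $\{z_j=0\}$, and put
$$\Pi_ju(z)=\frac1{2\pi}\int_0^{2\pi}e^{i\theta}u(\dots,e^{i\theta}z_j,\dots)\,d\theta,\qquad \Pi=\prod_{j\in\mathcal J}(1-\Pi_j).$$
The $\Pi_j$ are commuting contractions of $L^p$. Since $h\in L^1_{\rm loc}(\Omega)$, each of its Laurent terms $c_kz^k$ is locally integrable. So $k_j\ge-1$ for $j\in\mathcal J$. The operator $\Pi$ deletes the terms with $k_j=-1$, and therefore $\Pi h$ is holomorphic on $\Omega$. Thus
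$$u=u_0-\Pi h=\Pi u^*+(1-\Pi)u_0$$
solves $\bar\partial u=f$ on $\Omega$.

For $j\in\mathcal J$, let $C_j$ be the solid Cauchy transform on the $z_j$-discs. It is bounded on $L^p$, uniformly in $p$ and $\Omega$. The function $u_0-C_jf_j$ is holomorphic on almost every disc, so $\Pi_ju_0=\Pi_jC_jf_j$. Since $1-\Pi$ is a signed sum of nonempty products of the $\Pi_j$, the term $(1-\Pi)u_0$ is also a bounded linear function of $f$. ∎

**The weighted formula.** We use the formalism of [A]. Fix $w\in D$ and write
$$s=\operatorname{Re}\zeta,\qquad t=\zeta-w=s-x+iy,\qquad \hat q=\frac{q\cdot d\zeta}{2\pi i}.$$
Dot products are bilinear. Let $\iota$ be the contraction with $\iota\hat q=q\cdot t$, and let $\nabla=\iota-\bar\partial_\zeta$. This is an antiderivation with $\nabla^2=0$.

A *weight* is a smooth form $W=W_0+\dots+W_n$, with $W_k$ of bidegree $(k,k)$, such that $\nabla W=0$ and $W_0(w)=1$. Let $b$ be a $(1,0)$-form, smooth off $w$, with $\iota b=1$. Assume that near $w$ it equals $\bar t\cdot d\zeta/(2\pi i|t|^2)$ in some linear coordinates. Then $B=\sum_{k=1}^n b\wedge(\bar\partial b)^{k-1}$ satisfies $\nabla B=1-[w]$, where $[w]$ is the point mass.

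Consequently $K=(W\wedge B)_{n,n-1}$ satisfies $\bar\partial K=[w]-W_n$. For a bounded piecewise smooth $D'\ni w$, Stokes' theorem gives
$$U(w)=\int_{\partial D'}UK+\int_{D'}UW_n-\int_{D'}\bar\partial U\wedge K.\tag{1}$$
Our weights decay fast enough in $y$ for (1) to extend to tubes.

## 3. A positive operator on a convex set

In Sections 3 and 4, $\omega$ is bounded and implicit constants depend only on $n$ unless otherwise stated.

Let $\ell$ range over the affine functions that are positive on $\omega$. For $s\in\omega$ and $v\in\mathbb C^n$, define
$$\mathcal A_s=\{\operatorname{grad}\ell/\ell(s)\},\qquad |v|_s=\max_{q\in\mathcal A_s}|q\cdot v|,\qquad \rho(x,s)=1+|x-s|_s .$$
The set $\mathcal A_s$ is compact and convex. The real open unit ball of $|\cdot|_s$ is the centred Macbeath region $E_s=(\omega-s)\cap(s-\omega)$. We also write $|\cdot|_s$ for the dual norms on forms.

Let $J(s)$ be the maximum of $|\det(q_1,\dots,q_n)|$ over $q_j\in\mathcal A_s$. Call a maximizing tuple a *frame at $s$*. By Cramer's rule, every $q\in\mathcal A_s$ has coefficients of modulus at most 1 in a frame. Hence
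$$|v|_s\approx\max_j|q_j\cdot v|,\qquad |E_s|\approx1/J(s).$$
The definitions give, in turn,
$$\begin{gathered}\ell(x)\le\rho(x,s)\ell(s),\qquad |v|_s\le\rho(x,s)|v|_x,\\ J(s)\le\rho(x,s)^nJ(x),\qquad \rho(x,s)\le\rho(x,r)\rho(r,s).\end{gathered}\tag{2}$$
If $|x-s|_s\le\frac12$, then $\frac12\le\ell(x)/\ell(s)\le\frac32$. In that case the norms at $x$ and $s$ are comparable, as are $J(x)$ and $J(s)$.

For each $x$, choose a frame $(\operatorname{grad}\ell_j)$ at $x$ with $\ell_j(x)=1$, and put $\phi_x=1+\sum\ell_j$. This is a positive affine function with
$$\phi_x(x)=n+1,\qquad \phi_x(s)\approx\rho(s,x).$$
For $\eta\in\mathbb R^n$, put $\ell_\eta(s)=\eta\cdot s-\inf_{r\in\omega}\eta\cdot r$. Since $q\cdot(s-r)<1$ for $q\in\mathcal A_s$ and $r\in\omega$,
$$\eta=\sum\lambda_iq_i,\quad\lambda_i\ge0,\quad q_i\in\mathcal A_s\quad\Longrightarrow\quad\ell_\eta(s)\le\sum\lambda_i.\tag{3}$$
Finally, let $\kappa_j(s)=\sup_{v\in E_s}|v_j|$, so that $\kappa_j(s)\le s_j$. Define
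$$k(x,s)=J(s)\rho(x,s)^{-n-2},\qquad TF(x)=\int_\omega k(x,s)F(s)\,ds.$$

**Lemma 2.**

1. *$\|T\|_{L^p\to L^p}\lesssim1$ for $1\le p\le2$.*
2. *For some $\varepsilon=\varepsilon(n)\in(0,1)$, the same holds for the kernel $k(x,s)\rho(s,x)^\varepsilon$.*
3. *If $n=2$ and $2\le p<\infty$, then $\|T(\kappa_je^{-s_j}F)\|_p\lesssim p\|F\|_p$ for $j=1,2$.*
4. *If $\omega$ is a polytope with at most $m$ facets, then $\|T\|_{L^p\to L^p}\le C(n,m,p)$ for $1<p<\infty$.*

The $L^2$ bound in part 1 is a Hilbert-type inequality for convex sets. It is closely related to the Helson inequality of Bampouras [Ba], and I claim no novelty for it.

**Proof.** *Part 1.* The $L^1$ bound follows from $\int k(x,s)\,dx\lesssim1$. For $L^2$, put
$$\mathcal L_\lambda F(\eta)=\int_\omega e^{-\lambda\ell_\eta(x)}F(x)\,dx,\qquad\operatorname{Re}\lambda\ge0.$$
Let $\Psi\in L^2(\mathbb R^n)$ have compact support. The function $\lambda^{n/2}\int\Psi\,\mathcal L_\lambda F\,d\eta$ is holomorphic in the right half-plane, continuous on its closure, and $O(|\lambda|^{n/2})$. On the imaginary axis, Plancherel's theorem bounds it by $(2\pi)^{n/2}\|F\|_2\|\Psi\|_2$. The Phragmén–Lindelöf principle gives $\|\mathcal L_1\|\le(2\pi)^{n/2}$.

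The kernel of $\mathcal L_1^*\mathcal L_1$ is $\int e^{-\ell_\eta(x)-\ell_\eta(s)}d\eta$. Restrict $\eta$ to the positive cone spanned by a frame at $s$. By (2) and (3), this kernel is at least $J(s)(1+\rho(x,s))^{-n}\gtrsim k(x,s)$. This proves the $L^2$ bound, and interpolation gives the rest.

*Part 2.* We combine Rubio de Francia's iteration with hole filling. Let $C_0$ be the bound in part 1. For $F\ge0$, set $H=\sum_{j\ge0}(2C_0)^{-j}T^jF$. Then
$$F\le H,\qquad\|H\|_p\le2\|F\|_p,\qquad TH\le2C_0H.$$
Fix $x$ with $H(x)<\infty$. For $\lambda\ge n+1$, put $I(\lambda)=\int_{\phi_x>\lambda}k(x,s)H(s)\,ds$.

Suppose $\phi_x(s)>4\lambda$, and choose $c\in[x,s]$ with $\phi_x(c)=2\lambda$. Then $2c-x\in[x,s]$, so $\rho(x,c)\le2$. Also $\rho(c,s)\le\rho(x,s)$. For $r\in c+\frac12E_c$, (2) now gives
$$\lambda<\phi_x(r)<3\lambda,\qquad k(x,r)\gtrsim J(c),\qquad k(r,s)\gtrsim k(x,s).$$
Therefore
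$$k(x,s)\lesssim\int_{\lambda<\phi_x(r)\le4\lambda}k(x,r)k(r,s)\,dr.$$
Integrate against $H(s)$ and use $TH\lesssim H$. This gives $I(4\lambda)\lesssim I(\lambda)-I(4\lambda)$. Thus $I(4\lambda)\le\theta I(\lambda)$ with $\theta=\theta(n)<1$.

Choose $\varepsilon$ with $4^\varepsilon\theta<1$. Summing over shells gives $\int k\,\phi_x^\varepsilon F\,ds\lesssim TH(x)\lesssim H(x)$, as required.

*Part 3.* By symmetry take $j=1$. Let $\delta(s)$ be the distance from $s$ to the nearer end of the vertical chord of $\omega$ through $s$. This function is positive and concave. Applying (2) to a supporting affine function gives $\delta(x)\le\rho(x,s)\delta(s)$. Also $|E_s|\ge2\delta(s)\kappa_1(s)$. Hence the kernel $\tilde k=k\,\kappa_1e^{-s_1}$ satisfies
$$\tilde k(x,s)\lesssim\frac{e^{-s_1}}{\delta(s)}\min\Big(1,\frac{\delta(s)}{\delta(x)}\Big).$$
Put $a=1/(2p-2)\le\frac12$. Integrating first in $s_2$, we get
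$$\int\tilde k(x,s)\delta(s)^{-a}ds\lesssim a^{-1}\delta(x)^{-a}.$$

Concavity also gives $\delta(s+\theta(x-s))\ge(1-\theta)\delta(s)$ for $0\le\theta\le1$. By polar coordinates about $s$, the mean of $\delta^{-1/2}$ over any open convex subset of $\omega$ containing $s$ is therefore $\lesssim\delta(s)^{-1/2}$. Apply this to the sets $\omega\cap(s+2^lE_s)$ and use $\tilde k\le k$. Summing over $l$ gives
$$\int\tilde k(x,s)\delta(x)^{-1/2}dx\lesssim\delta(s)^{-1/2}.$$
Schur's test with the function $\delta^{-1/(2p)}$ finishes the proof.

*Part 4.* If $\omega=\{\ell_1>0,\dots,\ell_m>0\}$, then $\mathcal A_s$ is the convex hull of the vectors $\operatorname{grad}\ell_i/\ell_i(s)$. By (2),
$$k(x,s)\lesssim\sum_{|I|=n}\frac{|\det(\operatorname{grad}\ell_i)_{i\in I}|}{\prod_{i\in I}(\ell_i(x)+\ell_i(s))}.$$
In the coordinates $(\ell_i)_{i\in I}$, each nonzero term is a tensor product of Hilbert kernels $1/(a+b)$ on $(0,\infty)$. These are bounded on $L^p$. ∎

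## 4. Proof of Proposition 1(a)–(c)

### 4.1. The weight

Take a maximal disjoint family of sets $s_a+\frac1{20}E_{s_a}$. By comparability of nearby norms, the sets $s_a+\frac14E_{s_a}$ cover $\omega$. By volume comparison, the sets $s_a+\frac12E_{s_a}$ are locally finite and have bounded overlap. So there is a smooth partition of unity $\chi_a$ subordinate to the latter sets, with $|d\chi_a|_s\lesssim1$.

Let $\ell_{a,1},\dots,\ell_{a,n}$ define a frame at $s_a$. List each function twice by setting $\ell_{a,n+j}=\ell_{a,j}$. Put
$$q_{a,j}(s)=\frac{\operatorname{grad}\ell_{a,j}}{\ell_{a,j}(s)},\qquad r_q=\frac2{2-q\cdot t}.$$
For $q\in\mathcal A_s$ we have $\operatorname{Re}(2-q\cdot t)>1$, so $|r_q|\lesssim(1+|q\cdot t|)^{-1}$. Define
$$G_a=\prod_{j=1}^{2n}r_{q_{a,j}},\qquad\gamma_a=-\frac12\sum_{j=1}^{2n}\Big(\prod_{i\le j}r_{q_{a,i}}\Big)\hat q_{a,j}.$$
Telescoping gives $\iota\gamma_a=1-G_a$. With $G=\sum\chi_aG_a$ and $\gamma=\sum\chi_a\gamma_a$, the form
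$$W=(1-\nabla\gamma)^{4n}=(G+\bar\partial\gamma)^{4n}$$
is a weight. It is holomorphic in $w$ and depends only on $(s,t)$.

For $q=q_{a,j}(s)$, direct differentiation gives
$$\bar\partial q=-\tfrac12q\,(q\cdot d\bar\zeta),\qquad\bar\partial r_q=-\tfrac12r_q(r_q-1)\,q\cdot d\bar\zeta.$$
So at each $s$, $\bar\partial\gamma$ is a sum of $O(1)$ terms. Each is a product of factors $r_q$ times a $(1,1)$-form that depends only on $s$ and has norm $O(1)$. Since $|G|\lesssim(1+|t|_s)^{-2}$, we get
$$|W|_s\lesssim(1+|t|_s)^{-6n}.\tag{4}$$

An $(n,n)$-form of norm $O(1)$ is $O(J(s)^2)\,dV$. By (2) and (4), the $y$-integral of $|W_n|$ is $\lesssim k(x,s)\le J(x)$. Therefore $PU=\int_DUW_n$ is well defined, holomorphic and quasi-periodic.

### 4.2. The kernel

Since $P$ does not involve $b$, we may choose $b$ separately for each $x$. Fix $x$, and put $\phi=\phi_x$ and $\nu=\operatorname{grad}\phi$. Then $|\nu|_s\le\phi(s)$, and
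$$\operatorname{Re}(\nu\cdot t)=\phi(s)-n-1\ge\phi(s)/2\quad\text{where }\phi\ge2n+2.$$
Let $b^0$ be $\bar t\cdot d\zeta/(2\pi i|t|^2)$ in the coordinates of the frame at $x$. Let $\theta$ be a cutoff equal to 1 on $(-\infty,2n+2]$ and to 0 on $[2n+3,\infty)$. Take
$$b=\theta(\phi)\,b^0+(1-\theta(\phi))\frac{\hat\nu}{\nu\cdot t}.$$
Let $A(s)$ be the $L^p([0,2\pi]^n)$ norm of $|g(s+i\,\cdot)|_s$. Then
$$A\lesssim\sum_j\kappa_je^{-s_j}F_j\le\sum_jF_j,\qquad F_j(s)=e^{s_j}\|g_j(s+i\,\cdot)\|_p.\tag{5}$$
We split $\int_Dg\wedge K$ into two parts.

*The near part, $\phi\le2n+3$.* Here $\rho(s,x)\lesssim1$. By (2),
$$|B|_s\lesssim|B|_x\lesssim(1+|t|_x^{-1})^{2n-1}\lesssim(1+|t|_s^{-1})^{2n-1}.$$
Use (4), integrate in $y$, and apply Minkowski's inequality. The $L^p$ norm of the near part on $x+i[0,2\pi]^n$ is then $\lesssim\int k_0(x,s)A(s)\,ds$, where
$$k_0(x,s)=k(x,s)\big(1+|x-s|_s^{1-n}\big)\mathbf 1_{\rho(s,x)\le C}.$$
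Clearly $\int k_0\,dx\lesssim1$. By (2), $k_0\lesssim J(x)(1+|x-s|_x^{1-n})\mathbf 1_{\rho(s,x)\le C}$, so also $\int k_0\,ds\lesssim1$. The near part thus has norm $\lesssim\|A\|_p\lesssim N_p(g)$ for every $p$.

*The far part, $\phi>2n+3$.* Here $\bar\partial b=0$, so $K=W_{n-1}\wedge\hat\nu/(\nu\cdot t)$. The far part is a sum of $O(1)$ expressions
$$SH(w)=\int_{\phi>2n+3}\int_{\mathbb R^n}\mathcal K(s,y)H(\zeta)\,dy\,ds,\qquad\mathcal K=J(s)^2M(s,t)\frac{\phi(s)}{\nu\cdot t}.$$
The function $H$ is a linear combination of the $g_j$, with coefficients depending only on $(x,s)$, and $|H|\lesssim|g|_s$. The function $M$ is a product of $O(1)$ factors:
$$M=\prod_{j\le n}r_{q_j}^2\prod_{i>n}r_{q_i},\qquad q_i\in\mathcal A_s,\qquad|\det(q_1,\dots,q_n)|\approx J(s).$$
It obeys the bound in (4). Hence
$$\int|\mathcal K(s,y)|\,dy\lesssim k(x,s).\tag{6}$$

Now apply (1) to $\chi U$, where $\chi$ is a finite partial sum of $\sum\chi_a$. We have $|d\chi|_s\lesssim1$, and $k_0(x,\cdot)+k(x,\cdot)$ is integrable. Letting $\chi\to1$, dominated convergence gives
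$$U-PU=-\int_Dg\wedge K.$$
By (6), the far part has norm $\lesssim\|TA\|_p$. So (5) and Lemma 2 prove (b), (c), and the range $p\le2$ of (a).

### 4.3. The range $2<p\le3$

We use orthogonality in $y$ and mixed-norm interpolation, as is done for Bergman projections on tubes over cones in [BBPR]. Let $\widehat{\mathcal K}$ be the Fourier transform in $y$, and take $\varepsilon$ from Lemma 2. We claim that
$$\sup_\xi\int_{\phi>2n+3}|\widehat{\mathcal K}(s,\xi)|\,\phi(s)^{-\varepsilon}\,ds\lesssim1.\tag{7}$$

Insert the identities
$$r_q=2\int_0^\infty e^{-\lambda(2-q\cdot t)}d\lambda,\qquad r_q^2=4\int_0^\infty\lambda e^{-\lambda(2-q\cdot t)}d\lambda$$
into $M$. Replace the variables $\lambda_1,\dots,\lambda_n$ by $\eta=\sum_i\lambda_iq_i$. Write $\Lambda=\sum_i\lambda_i$ and $\lambda'=(\lambda_i)_{i>n}$. Since $\eta\cdot(s-x)\le\Lambda$, we obtain $J^2M=\int e^{i\eta\cdot y}\mu(s,\eta)\,d\eta$, where $\mu$ is continuous in $\eta$ and
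$$0\le\mu(s,\eta)\lesssim\int_{\{\text{all }\lambda_i>0\}}J(s)\,\lambda_1\cdots\lambda_n\,e^{-\Lambda}\,d\lambda'.$$

Let $C_\eta=\{r\in\omega:\ell_\eta(r)<1\}$. For $r\in C_\eta$,
$$\sum_i\lambda_i\big(1+q_i\cdot(r-s)\big)=\Lambda+\ell_\eta(r)-\ell_\eta(s)<\Lambda+1,$$
and every summand is positive. The first $n$ summands confine $C_\eta$ to a parallelepiped, which gives
$$J(s)\,\lambda_1\cdots\lambda_n\,|C_\eta|\lesssim(1+\Lambda)^n.$$
Together with (3), this yields $\mu(s,\eta)\lesssim e^{-\ell_\eta(s)/2}/|C_\eta|$.

A homothety centred at a zero of $\ell_\eta$ in $\bar\omega$ shows that $|\{\ell_\eta<\lambda\}|\le\lambda^n|C_\eta|$ for $\lambda\ge1$. Therefore $\int\mu(s,\eta)\,ds\lesssim1$ for every $\eta$.

Finally, $1/(\nu\cdot t)=\int_0^\infty e^{-\tau\nu\cdot t}d\tau$, so
$$|\widehat{\mathcal K}(s,\xi)|\lesssim\int_0^\infty\phi(s)e^{-\tau\phi(s)/2}\mu(s,\xi+\tau\nu)\,d\tau.$$
Because $\nu$ is independent of $s$, the left side of (7) is
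$$\lesssim\int_0^\infty\sup_{\phi\ge1}\phi^{1-\varepsilon}e^{-\tau\phi/2}\,d\tau\lesssim1/\varepsilon .$$
This proves (7).

Expand $H(s+i\,\cdot)$ in its Fourier series, with frequencies in $\alpha+\mathbb Z^n$. Apply Cauchy–Schwarz in $s$ to each coefficient of $SH$, using (7) and the bound $|\widehat{\mathcal K}|\lesssim k$ from (6). Parseval's identity then gives the case $p=2$ of
$$\|SH(x+i\,\cdot)\|_p\lesssim\Big(\int k(x,s)\phi_x(s)^\varepsilon\,\|H(s+i\,\cdot)\|_p^{p'}\,ds\Big)^{1/p'}.\tag{8}$$
The case $p=\infty$ follows from (6). Both cases hold for arbitrary quasi-periodic $H$. The Riesz–Thorin theorem for mixed norms therefore gives (8) for $2\le p\le\infty$.

If $2\le p\le3$, then $p/p'=p-1\in[1,2]$. Apply Lemma 2(2) to $A^{p'}\in L^{p-1}(\omega)$. By (8), the far part has norm $\lesssim\|A\|_p$. This proves (a). ∎

## 5. Proof of Proposition 1(d)

Let $n=2$, and normalize so that $|g_j|\le e^{-s_j}$. Constants now depend only on a fixed disc $B(c_0,r_0)\subset\omega$. The auxiliary notation of Sections 3 and 4 is no longer in force.

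### 5.1. A formula with a boundary term

Put
$$r_j=\frac{2s_j}{w_j+\bar\zeta_j},\qquad W=\bigwedge_{j=1}^2\Big(r_j^5+\frac{d\zeta_j\wedge\bar\partial(r_j^5)}{2\pi i\,t_j}\Big),\qquad G=W_0=(r_1r_2)^5.$$
Since $\partial r_j/\partial\bar\zeta_j=-t_j/(w_j+\bar\zeta_j)^2$, this is a smooth weight, holomorphic in $w$.

Let $\nu(s)$ be the outer unit normal of $\omega$, extended smoothly near $\partial\omega$. Put $\sigma=\hat\nu/(\nu\cdot t)$ and $\Sigma=\sigma+\sigma\wedge\bar\partial\sigma$. Near $\partial D$ we have $\nabla(W\wedge B\wedge\Sigma)=W\wedge(\Sigma-B)$, so
$$K=(W\wedge\Sigma)_{2,1}+\bar\partial(Gb\wedge\sigma).$$
The function
$$PU=\int_DUW_2+\int_{\partial D}U\,(W\wedge\Sigma)_{2,1}$$
is holomorphic, quasi-periodic and independent of $b$. Formula (1) and Stokes' theorem on $\partial D$ give a weighted form of Henkin's formula:
$$(U-PU)(w)=-\int_Dg\wedge K-\int_{\partial D}g\wedge Gb\wedge\sigma.\tag{9}$$

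### 5.2. Rescaling

After an imaginary translation, $w=(a_1,a_2)$ is real. By symmetry assume $a:=a_1\le a_2$. Divide the $j$-th coordinate by $a_j$. This preserves the form of $W$ and of $\sigma$ on $\partial D$. Now $w=x=(1,1)$, $\omega\subset(0,\infty)^2$, and
$$|g_j|\le a_je^{-a_js_j}\lesssim a^{-3}s_j^{-4}.$$

The rescaled $\omega$ contains a disc $B(c,\varrho)$ with
$$|c|\lesssim1,\qquad1/a\lesssim\varrho\le1.$$
To see this, consider before rescaling the triangle whose base is the horizontal diameter of $B(c_0,r_0)$. Take as apex either $w$ or the top of that disc, whichever gives the greater height. That height is $\gtrsim a_2$. After rescaling, the triangle lies in a fixed bounded set and has area $\gtrsim1/a$. Its inradius is therefore $\gtrsim1/a$.

In the new coordinates choose $b=\bar t\cdot d\zeta/(2\pi i|t|^2)$. Put
$$X_j=1+s_j,\qquad\Gamma=\prod_j(1+|y_j|/X_j)^{-4},\qquad\Theta=|r_1r_2|^4.$$
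Multiply $U$ by $a^3$. Then
$$|G|\lesssim\Theta,\qquad\Big|\frac{\partial G}{\partial\bar\zeta_k}\Big|\lesssim\Theta\min\Big(\frac1{X_k},\frac{|t_k|}{X_k^2}\Big),\qquad\Theta|g_j|\lesssim\Gamma X_j^{-4}.\tag{10}$$
It suffices to show that the right side of (9) is now $O(1/\varrho)$, because $a^{-3}/\varrho\lesssim1$.

### 5.3. The interior integral

By (10), the integrand is bounded by a constant times
$$\sum_{j\ne k}\Gamma X_j^{-4}\Big(\frac{|t_j|}{|t|^4}+\frac{|t_j|}{X_k^2|t|^2}\Big).$$
In the first term, integrate $\zeta_k$ over $\mathbb C$. This leaves $X_j^{-4}(1+|y_j|/X_j)^{-4}|t_j|^{-1}$, which is integrable on $\{s_j>0\}$. In the second term, integrate in $y_k$ and then in $y_j$. This leaves $X_j^{-3}X_k^{-2}$, which is also integrable. So the interior integral is $O(1)$.

### 5.4. Splitting the boundary integral

Parametrize $\partial\omega$ by arclength as $s(\tau)$, with unit tangent $e=s'$. Set
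$$v=s-x,\qquad A=\nu\cdot v>0,\qquad\Phi=\nu\cdot t,\qquad\beta=\frac{\bar t_1\nu_2-\bar t_2\nu_1}{|t|^2},\qquad L=1+|v|^{-1/4}.$$
Up to a constant factor, the boundary integral in (9) is
$$I=\int_{\partial\omega}\int_{\mathbb R^2}\frac{G\beta}{\Phi}\,(g\cdot e)\,dy\,d\tau.$$
By convexity, for each $j$ the curve $\partial\omega$ splits into two arcs on which $s_j$ is monotone. Hence, for $\varphi\ge0$,
$$\int_{\partial\omega}\varphi(s_j)\,|ds_j|\le2\int_0^\infty\varphi.\tag{11}$$

Estimating $I$ by absolute values would lose a factor $\log(1/A)$. We therefore isolate the part where $A$ is small and use $\bar\partial g=0$ there. For a small constant $\kappa>0$, put
$$\eta(\tau)=\kappa\varrho\sum_j\frac{v_j^2}{(1+v_j^2)^2}.$$
Then $\eta\le\kappa\varrho\min(|v|^2,\frac12)\le|v|/2$.

Fix a smooth cutoff $\psi$ compactly supported in the unit disc of $\mathbb C$, with $\psi=1$ on $\{|\cdot|\le\frac12\}$. Define
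$$F(\Phi,A,\eta)=\frac{\psi(\Phi/\eta)-\psi(\Phi/A)}{\Phi}\quad\text{if }A<\eta,\qquad F=0\quad\text{otherwise}.$$
This function is smooth in $\Phi$ and locally Lipschitz for $A,\eta>0$. Write $I=I_1+I_2$ according to $1/\Phi=(1/\Phi-F)+F$.

**Estimate of $I_1$.** On $\partial D$ we have $\operatorname{Re}\Phi=A$, so $\psi(\Phi/A)=0$. Hence $|1/\Phi-F|\lesssim(\eta+|\nu\cdot y|)^{-1}$. Let $X_-$ and $X_+$ be the smaller and the larger of $X_1,X_2$. We claim that
$$\int_{\mathbb R^2}\frac{\Gamma\,dy}{(|v|+|y|)(\eta+|\nu\cdot y|)}\lesssim L\log\frac{2X_-}\eta.\tag{12}$$

If $|v|\le1$, then $X_j\approx1$. The claim follows from $(|v|+|y|)^{-1}\le|v|^{-1/4}|e\cdot y|^{-3/4}$, using the coordinates $(e\cdot y,\nu\cdot y)$.

If $|v|\ge1$, then $|v|\approx X_+$. Choose $j$ with $|\nu_j|\ge\frac12$, let $k$ be the other index, and integrate first in $y_j$. This gives the bound $(X_k/X_+)\log(2X_j/\eta)$. It is $\lesssim\log(2X_-/\eta)$ whichever of $X_j,X_k$ is larger. This proves (12).

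Since $\eta\gtrsim\varrho v_j^2X_j^{-4}$ for each $j$, (10)–(12) give
$$|I_1|\lesssim\sum_j\int_0^\infty X_j^{-4}\big(1+|v_j|^{-1/4}\big)\log\frac{CX_j^5}{\varrho v_j^2}\,ds_j\lesssim\frac1\varrho .$$

### 5.5. Estimate of $I_2$

Push the boundary towards $c$ by setting
$$s^\delta=s+\delta(c-s),\qquad\zeta=s^\delta+iy,\qquad0\le\delta\le\tfrac12.$$
The quantities $\nu,v,A,\eta,L$ remain functions of $\tau$ alone. Only the set $Z=\{\tau:A<\eta\}$ contributes.

Let $H=\nu\cdot(s-c)=A+\nu\cdot(x-c)$. On $Z$ we have $\varrho\le H\lesssim1$. Moreover
$$\Phi=A-\delta H+i\,\nu\cdot y.\tag{13}$$
Where $F\ne0$ we have $|\Phi|<\eta$, so $\delta\le2\eta/\varrho\le2\kappa\min(|v|^2,\frac12)$. For small $\kappa$, it follows that $\delta<\frac12$ and $|s^\delta-s|\le|v|/2$. Thus $|t|\approx|v|+|y|$ there. Also $1+s_j^\delta\approx1+s_j$, so (10) holds with $X_j$ evaluated at $s(\tau)$.

Put $\Xi(\tau,\zeta)=FG\beta$. On the cylinder $\partial\omega\times[0,\frac12]$, consider the Lipschitz 1-form
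$$\vartheta=\sum_j\Big(\int_{\mathbb R^2}\Xi\,g_j\,dy\Big)ds_j^\delta .$$
It vanishes at $\delta=\frac12$, so $|I_2|=|\int d\vartheta|$ by Stokes' theorem.

Under the $y$-integral, $\partial/\partial s_k$ may be replaced by $2\,\partial/\partial\bar\zeta_k$. The derivatives of $g$ then cancel, because $\bar\partial g=0$. Hence
$$d\vartheta=\int_{\mathbb R^2}\Big[\partial_\tau\Xi\,d\tau+2F_{\bar\Phi}\,G\beta\;\nu\cdot ds^\delta+2F\sum_k\frac{\partial(G\beta)}{\partial\bar\zeta_k}\,ds_k^\delta\Big]\wedge(g\cdot ds^\delta)\,dy,\tag{14}$$
where $\partial_\tau$ is taken with $\zeta$ fixed. Here $ds^\delta=(1-\delta)e\,d\tau+(c-s)\,d\delta$.

For fixed $\tau\in Z$, we integrate first in $y_e=e\cdot y$, using
$$\int\Gamma\,dy_e\lesssim1+|v|,\qquad\int\frac\Gamma{|t|}\,dy_e\lesssim L,\qquad\int\frac{dy_e}{|t|^2}\lesssim\frac1{|v|}.\tag{15}$$
By (13), the remaining measure $d\delta\,d(\nu\cdot y)$ is $H^{-1}$ times area measure in $\Phi$. With respect to that area measure,
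$$\int|F|\lesssim\eta,\qquad\int\big(|F_{\bar\Phi}|+|F_A|+|F_\eta|\big)\lesssim1,\qquad\int|F_\Phi|\lesssim1+\log\frac1A.\tag{16}$$
Indeed, $F$ is supported in $A/2\le|\Phi|\le\eta$. Its first derivatives are $O(|\Phi|^{-2})$, and all of them except $F_\Phi$ are supported where $|\Phi|\approx A$ or $|\Phi|\approx\eta$.

**First term of (14).** The wedge product produces the factor $g\cdot(c-s)$, and $\Theta|g\cdot(c-s)|\lesssim\Gamma$. Also
$$|\partial_\tau\Phi|\le|\nu'||t|,\qquad|\beta|\le|t|^{-1},\qquad|\partial_\tau\beta|\le|\nu'||t|^{-1}.$$
By (15) and (16), this term contributes at most a constant times
$$\frac1\varrho\int_Z\Big[|\nu'|(1+|v|)\Big(1+\log\frac1A\Big)+L\big(|A'|+\eta|\nu'|+|\eta'|\big)\Big]d\tau.\tag{17}$$
We have $|\eta'|\lesssim\sum_j|v_j|(1+v_j^2)^{-2}|s_j'|$, so $\int L|\eta'|\,d\tau\lesssim1$ by (11).

By convexity $\nu'=|\nu'|e$, so $A'=|\nu'|\,e\cdot v$. On $Z$ we have $A\le|v|/2$ and $A\le\min(1,|v|^2)$. In particular $|\nu'|\le2|A'|/|v|$. The other terms in the bracket of (17) are therefore
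$$\lesssim|A'|\,A^{-1/2}\big(1+\log(1/A)\big).\tag{18}$$

To integrate (18), split $\partial\omega$ into eight arcs on each of which $e$ turns by at most $\pi/4$. At a point $\tau_0\in Z$, the vector $v$ makes an angle of at most $\pi/6$ with $e$ or with $-e$. In the first case, for all later $\tau$ on the same arc,
$$e(\tau)\cdot v(\tau)=e(\tau)\cdot v(\tau_0)+\int_{\tau_0}^\tau e(\tau)\cdot e(\tau')\,d\tau'>0.$$
In the second case, likewise, $e\cdot v<0$ for all earlier $\tau$ on the arc. So $Z$ is covered by sixteen arcs on which $A$ is monotone. The integral of (18) over $Z$ is thus at most $16\int_0^1A^{-1/2}(1+\log(1/A))\,dA$. Hence (17) is $O(1/\varrho)$.

**Second term of (14).** Since $\nu\cdot ds^\delta=-H\,d\delta$, only $g\cdot e$ appears, and the factor $H$ cancels the Jacobian. By (10), (15), (16) and (11), the contribution is
$$\lesssim\sum_j\int_{\partial\omega}L\,X_j^{-4}\,|ds_j|\lesssim1.$$

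**Third term of (14).** Since $ds_1^\delta\wedge ds_2^\delta=\pm(1-\delta)H\,d\tau\wedge d\delta$, the contribution is
$$\lesssim\sum_{j\ne k}\int_Z\eta\,X_j^{-4}\Big(\frac L{X_k}+\frac1{|v|}\Big)d\tau.$$
Where $|v|\le1$, the integrand is bounded, and the length of that part of the curve is bounded by (11). Where $|v|\ge1$, the integrand is $\lesssim\eta X_j^{-4}X_k^{-1}$.

On $Z$ we have $|v_j\,ds_k-v_k\,ds_j|=A\,d\tau\le\eta\,d\tau$. Also $\eta\le\kappa|v_j|+CX_k^{-2}$. Using $d\tau\le|ds_j|+|ds_k|$, we obtain
$$\eta\,d\tau\le|ds_j|+\kappa|v_k|\,|ds_j|+\kappa\eta\,d\tau+CX_k^{-2}|ds_k|.$$
Absorbing $\kappa\eta\,d\tau$ gives $\eta\,d\tau\lesssim X_k|ds_j|+X_k^{-2}|ds_k|$. So by (11),
$$\int_Z\eta X_j^{-4}X_k^{-1}\,d\tau\lesssim\int_{\partial\omega}X_j^{-4}|ds_j|+\int_{\partial\omega}X_k^{-3}|ds_k|\lesssim1.$$

Thus $|I_2|\lesssim1/\varrho$. This completes the proof of Proposition 1, and of Theorems A and B. ∎

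## 6. Proof of Theorem C

We cut off a holomorphic function and use Fourier coefficients to obstruct every holomorphic correction. This general strategy goes back to Sibony [S].

The domain is relatively compact in $(\mathbb C^*)^{2m}$. So we may use the periodic coordinates $w=\log z=(w',w'')$, with equivalent norms. Constants depend only on $m$ and $p$.

Let $\lambda$ be large. Choose a maximal $\lambda^{-1/2}$-separated set $e_1,\dots,e_M$ of unit vectors in $\mathbb R^m$, so that $M\approx\lambda^{(m-1)/2}$. Choose $k_i\in\mathbb Z^m$ with $|k_i-\lambda e_i|\le\sqrt m$. These points are distinct. Put
$$\varphi_{ij}=\exp(k_i\cdot w'+k_j\cdot w''-\lambda),\qquad\varphi=\sum_{i,j}\varphi_{ij}.$$
Let $\chi(x'')$ be smooth, equal to 1 for $|x''|\le\frac14$ and to 0 for $|x''|\ge\frac12$. Set $f=\bar\partial(\chi\varphi)=\varphi\,\bar\partial\chi$.

*Upper bound for $f$.* Separation of the $e_i$ gives $\sum_ie^{\lambda(e_i\cdot\xi-|\xi|)}\lesssim1$ for $|\xi|\ge\frac14$. On the support of $\bar\partial\chi$, treat the cases $|x'|\ge\frac14$ and $|x'|<\frac14$ separately. This gives
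$$|\varphi|\lesssim e^{-\lambda(1-|x'|-|x''|)}+Me^{-\lambda/4}.$$
Hence $\|f\|_p\lesssim\lambda^{-1/p}$.

*Lower bound for solutions.* Every solution has the form $u=\chi\varphi-h$ with $h$ holomorphic. Let $c_{ij}\varphi_{ij}$ be the Laurent term of $h$ with exponent $(k_i,k_j)$. Define
$$S_i'=\Big\{|x''|<\tfrac1\lambda,\ \ 1-\tfrac2\lambda<|x'|<1-\tfrac1\lambda,\ \ \big|\tfrac{x'}{|x'|}-e_i\big|<\tfrac12\lambda^{-1/2}\Big\},$$
and define $S_j''$ by exchanging $x'$ and $x''$. These $2M$ sets are disjoint subsets of the base, each of volume $\approx\lambda^{-m-1}/M$. Let $S$ be their union.

Over $S_i'$, the Fourier term of $u$ with frequency $(k_i,k_j)$ is $(1-c_{ij})\varphi_{ij}$. Over $S_j''$ it is $-c_{ij}\varphi_{ij}$. On both sets $|\varphi_{ij}|\approx1$. By Parseval's identity,
$$\frac1{|S|}\int_{S+i[0,2\pi]^{2m}}|u|^2\gtrsim\frac1M\sum_{i,j}\big(|1-c_{ij}|^2+|c_{ij}|^2\big)\ge\frac M2.$$
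Hölder's inequality gives $\|u\|_p\gtrsim M^{1/2}\lambda^{-(m+1)/p}$. Every solution therefore satisfies
$$\frac{\|u\|_p}{\|f\|_p}\gtrsim\lambda^{\frac{m-1}4-\frac mp}.$$
The right side tends to infinity with $\lambda$ when $p>4m/(m-1)$.

If every closed $L^p$ form had an $L^p$ solution, the open mapping theorem would give a uniform bound for suitably chosen solutions. This is a contradiction. ∎

## References

[A] M. Andersson, *Integral representation with weights I*, Math. Ann. 326 (2003).

[Ba] K. Bampouras, *Helson inequality, Hankel operators, and weak factorization on Paley–Wiener spaces of convex domains*, arXiv:2609.10730.

[BBPR] D. Békollé, A. Bonami, M. Peloso, F. Ricci, *Boundedness of Bergman projections on tube domains over light cones*, Math. Z. 237 (2001).

[Be] B. Berndtsson, *A smooth pseudoconvex domain in $\mathbb C^2$ for which $L^\infty$-estimates for $\bar\partial$ do not hold*, Ark. Mat. 31 (1993).

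[BA] B. Berndtsson, M. Andersson, *Henkin–Ramirez formulas with weight factors*, Ann. Inst. Fourier 32 (1982).

[CM] L. Chen, J. McNeal, *A solution operator for $\bar\partial$ on the Hartogs triangle and $L^p$ estimates*, arXiv:1710.04704.

[FLZ] J. E. Fornæss, L. Lee, Y. Zhang, *On supnorm estimates for $\bar\partial$ on infinite type convex domains in $\mathbb C^2$*, arXiv:0911.2277.

[FS] J. E. Fornæss, N. Sibony, *Smooth pseudoconvex domains in $\mathbb C^2$ for which the corona theorem and $L^p$ estimates for $\bar\partial$ fail*, in Complex Analysis and Geometry, Plenum, 1993.

[HKR] L. K. Ha, T. V. Khanh, A. Raich, *$L^p$-estimates for the $\bar\partial$-equation on a class of infinite type domains*, Internat. J. Math. 25 (2014).

[Hö] L. Hörmander, *$L^2$ estimates and existence theorems for the $\bar\partial$ operator*, Acta Math. 113 (1965).

[JP] M. Jarnicki, P. Pflug, *First Steps in Several Complex Variables: Reinhardt Domains*, EMS, 2008.

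[KN] T. V. Khanh, T. Nguyen, *$L^p$ estimates for the $\bar\partial$-problem on rational Hartogs triangles*, arXiv:2607.26907.

[P] J. Polking, *The Cauchy–Riemann equations in convex domains*, Proc. Sympos. Pure Math. 52, Part 3 (1991).

[S] N. Sibony, *Un exemple de domaine pseudoconvexe régulier où l'équation $\bar\partial u=f$ n'admet pas de solution bornée pour $f$ bornée*, Invent. Math. 62 (1980).

[Z] Y. Zhang, *Optimal $L^p$ regularity for $\bar\partial$ on the Hartogs triangle*, arXiv:2207.04944.
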